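\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Wt}{\mathrm{Wt}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\he}{\dagger}
\newcommand{\ep}{\varepsilon}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\enumr}[1]{\begin{enumerate}[\textup{(}i\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[Generalized injectivity with arbitrary parameters]{Generalized injectivity for affine Hecke algebras with arbitrary parameters}
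\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For affine Hecke algebras with arbitrary positive parameters, we give a necessary and sufficient condition for the generic constituent of a parabolically induced module to be a quotient, and one for it to be a submodule. We use this to find all parameters for which the generalized injectivity conjecture holds. They are also precisely the parameters for which the standard module conjecture holds.

Many parameters that come from reductive $p$-adic groups are not on this list. We disprove Solleveld's extension of the generalized injectivity conjecture to simply generic representations. For absolutely almost simple groups of relative rank at least three, other than inner forms of type $A$, it holds if and only if the group is quasi-split.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Parabolic induction of an irreducible generic representation produces exactly one generic constituent. Two conjectures of Casselman and Shahidi \cite{CaSh} concern its position in a standard module:
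\begin{itemize}
\item[(GI)] the generic constituent of a generic standard module is a subrepresentation (generalized injectivity);
\item[(SM)] a standard module whose Langlands quotient is generic is irreducible (the standard module conjecture).
\end{itemize}
They were made for quasi-split reductive $p$-adic groups, and there both are known. For (SM) this is due to Heiermann--Mui\'c and Heiermann--Opdam \cite{HeMu,HeOp}. Dijols \cite{Dij} established (GI) in many cases, and Solleveld \cite{Sol} in general.

Opdam and Solleveld \cite{OpSo} call a module over an affine Hecke algebra $\mc H$ generic if it contains the Steinberg character of the finite Hecke algebra. With that, (GI) and (SM) make sense for all $q$-parameters. For labels $\lambda \geq \lambda^* \geq 0$ they proved (GI) when the inducing representation is both tempered and anti-tempered, and they located the generic constituent of the principal series at dominant and antidominant weights \cite[Theorem 7.5 and Proposition 7.6]{OpSo}. They found a counterexample of type $B_2$, but expected (GI) to hold whenever the parameters come from a $p$-adic group. Subsequently Solleveld proved (GI) for equal parameters, and conjectured it for simply generic representations of all reductive $p$-adic groups \cite[Theorem D and Conjecture C.a]{Sol}.

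In this paper we decide (GI) and (SM) for every affine Hecke algebra with positive parameters.\\

\textbf{The position of the generic constituent}

Let $\mc H$ have root system $R$, basis $\Delta$ and torus of weights $T$. Every root $\alpha$ gives a rational function $c_\alpha$ on $T$, see \eqref{eq:c}. For $s \in T$ we put
\[
Z_s = \{ \alpha \in R^+ : c_\alpha (s) = 0 \}, \qquad R_s = \{ \alpha \in R : c_\alpha \text{ has a pole at } s \}.
\]
Let $\partial_\alpha$ be the derivation with $\partial_\alpha (\beta^\vee) = \langle \alpha, \beta^\vee \rangle$. Our results are governed by one polynomial in the coroots:
\[
D_s = \Big( \prod\nolimits_{\alpha \in Z_s} \partial_\alpha \Big) \prod\nolimits_{\beta \in R_s \cap R^+} \beta^\vee .
\]

\begin{thmintro}\label{thm:A}
\textup{(see Theorems \ref{thm:weights} and \ref{thm:position})}\\
Let $\mc H$ have arbitrary positive $q$-parameters. Let $P \subset \Delta$, let $V$ be an irreducible generic $\mc H^P$-module and let $s$ be any weight of $V$. Denote the generic constituent of $\ind_{\mc H^P}^{\mc H} V$ by $\pi$, and the longest element of $W_P$ by $w_P$.
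\enuma{
\item $\pi$ is a quotient of $\ind_{\mc H^P}^{\mc H} V$ if and only if $D_s \neq 0$.
\item $\pi$ is a subrepresentation of $\ind_{\mc H^P}^{\mc H} V$ if and only if $D_{w_P s^{-1}} \neq 0$.
\item The multiplicity of the weight $s$ in $\pi$ is the dimension of the span of $D_s$ and all its partial derivatives.
}
\end{thmintro}

The results of \cite{OpSo} quoted above are cases where the relevant set $Z_s$ is empty. For split groups, the idea of analysing Whittaker functions of the unramified principal series by Chern classes on the flag manifold of a centralizer is due to Reeder \cite{Ree}. Part (c) and Lemma \ref{lem:geom} build on it, and we claim no novelty for them in the equal parameter case. For unequal parameters, generic discrete series were studied in \cite{HecOp} (in the dual, spherical form) and in \cite{CiKa}.\\

\textbf{Parameters for which generalized injectivity holds}

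Let $\Sigma$ be an irreducible reduced root system and let $k : \Sigma \to \R$ be invariant under its Weyl group. We call $(\Sigma,k)$ \emph{admissible} if $k \geq 0$ and one of the following holds: $\Sigma$ is simply laced, $k$ vanishes on some root, or $\kappa = k_{\rm long}/k_{\rm short}$ belongs to the set in this table.
\[
\begin{array}{c|c|c|c}
\Sigma & B_n, C_n \ (n \geq 3), \ F_4 & B_2 & G_2 \\ \hline
\kappa & \{1,2\} & [1,2] & \{1\} \cup [3/2,2] \cup \{3\}
\end{array}
\]
If $p \in \{2,3\}$ is the square of the ratio of the root lengths, this says that $\kappa \in \{1,p\}$, or that $\Sigma$ has rank two and $p/2 \leq \kappa \leq 2$. From the labels $\lambda, \lambda^*$ of $\mc H$ we make two parameter functions:
\[
k^+_\alpha = \frac{\lambda (\alpha) + \lambda^* (\alpha)}{2}, \qquad
k^-_\alpha = \begin{cases} (\lambda (\alpha) - \lambda^* (\alpha))/2 & \text{if } \alpha^\vee \in 2Y, \\ \lambda (\alpha) & \text{otherwise.} \end{cases}
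\]

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:main})}\\
For an affine Hecke algebra $\mc H$ with positive $q$-parameters the following are equivalent:
\enumr{
\item \textup{(GI)} holds for all generic standard $\mc H$-modules,
\item \textup{(SM)} holds for all standard $\mc H$-modules,
\item $(R_i,k^+)$ and $(R_i,k^-)$ are admissible for every irreducible component $R_i$ of $R$.
}
\end{thmintro}

The cases $\kappa \in \{1,p\}$ become equal parameter cases after rescaling the roots, so there (i) is due to Solleveld. We give a different proof, which uses $\mf{sl}_2$-triples but no perverse sheaves and no classification of irreducible modules. The intervals in rank two and the completeness of the list are new. Theorem \ref{thm:A} and the equivalence of (i) and (iii) also hold for extended affine Hecke algebras $\mc H \rtimes \Gamma$, see Section \ref{sec:ext}.\\

\textbf{Reductive $p$-adic groups}

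Consider the spin group of a seven-dimensional quadratic space of Witt index two over a $p$-adic field. Its Iwahori--Hecke algebra has $R = B_2$, with $\lambda = 1$ on the long roots and $(\lambda,\lambda^*) = (2,1)$ on the short roots \cite[\S 4]{Tit2}. For $k^+$ we find $\kappa = 2/3$, so the expectation from \cite{OpSo} is not met. The same happens on the group side, for almost all groups that are not quasi-split.

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:padic})}\\
Let $\mc G$ be an absolutely almost simple group over a non-archimedean local field $F$, of $F$-rank at least three. Suppose that $\mc G$ is neither quasi-split nor an inner form of type $A$. For every nondegenerate character there is a simply generic standard $\mc G (F)$-representation whose generic constituent is not a subrepresentation.
\end{thmintro}

This disproves \cite[Conjecture C.a]{Sol}. In combination with \cite[Theorem D.b]{Sol} it shows that, in $F$-rank at least three and outside inner type $A$, generalized injectivity characterizes the quasi-split groups. Our counterexamples also cover $F$-rank two, except for one form of type $C_4$ and the forms of type $D_5$ with the same ratio $\kappa$. We do not decide the conjecture for those groups, for $F$-rank one, or for inner forms of type $A$.

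\section{Preliminaries}

Our conventions are those of \cite{OpSo}. Let $(X,R,Y,R^\vee,\Delta)$ be a based root datum with $R$ reduced, and with Weyl group $W$. Fix $q > 1$ and $W$-invariant functions $\lambda, \lambda^* : R \to \R$ that agree on all $\alpha$ with $\alpha^\vee \notin 2Y$. We impose no conditions on their signs.

The associated affine Hecke algebra is $\mc H = \mc H_W \otimes \mc A = \mc A \otimes \mc H_W$ as a vector space. Here $\mc A$, with basis $\{\theta_x : x \in X\}$, is the ring of regular functions on $T = \Hom (X,\C^\times)$. The finite Hecke algebra $\mc H_W$ is semisimple, and its generators satisfy $(T_{s_\alpha} + 1)(T_{s_\alpha} - q^{\lambda (\alpha)}) = 0$. The centre of $\mc H$ is $\mc A^W$, and irreducible $\mc H$-modules have finite dimension. We put
\begin{equation}\label{eq:c}
c_\alpha = \frac{(q_\alpha - \theta_\alpha)(q_{\alpha *} + \theta_\alpha)}{(1 - \theta_\alpha)(1 + \theta_\alpha)}, \qquad c = \prod_{\alpha \in R^+} c_\alpha ,
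\end{equation}
where $q_\alpha = q^{(\lambda (\alpha) + \lambda^* (\alpha))/2}$ and $q_{\alpha *} = q^{(\lambda (\alpha) - \lambda^* (\alpha))/2}$. Common factors in $c_\alpha$ are always cancelled. Thus $c_\alpha$ has a simple zero along $\theta_\alpha = q_\alpha$ and a simple pole along $\theta_\alpha = 1$, unless $q_\alpha = 1$. It has a simple zero along $\theta_\alpha = -q_{\alpha *}$ and a simple pole along $\theta_\alpha = -1$, unless $q_{\alpha *} = 1$. The latter pole requires $\alpha^\vee \in 2Y$. Hence $s_\alpha$ fixes $s$ for every $\alpha \in R_s$, and it follows that $R_s$ is a root system whose Weyl group $W(R_s)$ fixes $s$.

By \cite[\S 5]{Lus}, see also \cite[\S 7]{OpSo}, the algebra $\C (T)^W \otimes_{\mc A^W} \mc H$ contains $\C (T)$ and elements $\imath_\alpha$ $(\alpha \in \Delta)$ such that
\begin{equation}\label{eq:iota}
1 + T_{s_\alpha} = (1 + \imath_\alpha) c_{-\alpha}, \qquad \imath_\alpha f = s_\alpha (f) \imath_\alpha \quad (f \in \C (T)).
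\end{equation}
The character $\St$ of $\mc H_W$ sends every $T_{s_\alpha}$ to $-1$. Let $e \in \mc H_W$ be its central idempotent. A module $M$ is \emph{generic} if $eM \neq 0$.

We write $\mf a = Y \otimes \R$ and $\mf t = Y \otimes \C$, and we fix a $W$-invariant inner product $(\, ,)$ on $\mf a$. Every element of $T$ can be written uniquely as $u q^\sigma$, with $u$ unitary and $\sigma \in \mf a$.

For $P \subset \Delta$ the parabolic subalgebra $\mc H^P$ is the affine Hecke algebra with lattice $X$ and root system $R_P$. We abbreviate $\ind_{\mc H^P}^{\mc H}$ to $\ind$. A finite dimensional $\mc H^P$-module $\tau$ is \emph{tempered} if $\sigma \in \sum_{\alpha \in P} \R_{\leq 0} \alpha^\vee$ for all $u q^\sigma$ in its set of $\mc A$-weights $\Wt (\tau)$. If $\nu \in \mf a$ vanishes on $P$, the twist $\tau \otimes q^\nu$ is an $\mc H^P$-module with weights $\Wt (\tau) q^\nu$. We call $\ind (\tau \otimes q^\nu)$ \emph{standard} if $\tau$ is irreducible and tempered and $\alpha (\nu) > 0$ for all $\alpha \in \Delta \setminus P$. It then has a unique irreducible quotient, the Langlands quotient \cite[Theorem 4.3]{OpSo}.

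Hermitian duality $V \mapsto V^\he$ is an exact contravariant involution on finite dimensional modules. It preserves genericity because $\St^\he = \St$. We need the following results from \cite[Lemma 2.2, Proposition 2.7, Lemmas 4.1--4.2]{OpSo}. Hermitian duality preserves temperedness, and for finite dimensional $\mc H^P$-modules $V$:
\begin{equation}\label{eq:dual}
\begin{gathered}
(\ind\, V)^\he \cong \ind (V^\he), \qquad (V \otimes q^\nu)^\he \cong V^\he \otimes q^{-\nu}, \\
\Wt (V^\he) = \big\{ \overline{w_P s}^{\,-1} : s \in \Wt (V) \big\}.
\end{gathered}
\end{equation}

\section{Weights of generic representations}\label{sec:weights}

A polynomial or power series $f$ on $\mf t$ acts on the symmetric algebra $S(\mf t)$ as a differential operator $f(\partial)$ with constant coefficients. For $s \in T$ we write
\[
z_s = \prod\nolimits_{\alpha \in Z_s} \alpha, \qquad \delta_s = \prod\nolimits_{\beta \in R_s \cap R^+} \beta, \qquad \delta_s^\vee = \prod\nolimits_{\beta \in R_s \cap R^+} \beta^\vee ,
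\]
so that $D_s = z_s (\partial) \delta_s^\vee$. For a function $f$ holomorphic at $s$, let $f_s$ be the Taylor series of $y \mapsto f(s \exp y)$ at $0 \in \mf t$. In these coordinates $c = b_s z_s / \delta_s$, with $b_s$ holomorphic and nonzero at $0$.

\begin{lem}\label{lem:local}
For $f \in \mc A$ the function $\mc S (f) = \sum_{w \in W} w(fc)$ belongs to $\mc A^W$. For $t \in T$ there are nonzero constants $C_s$, independent of $f$, such that
\[
\mc S (f)(t) = \sum\nolimits_{s \in Wt} C_s \, \big( (f_s b_s)(\partial) D_s \big) (0).
\]
\end{lem}
\begin{proof}
Let $F$ be a holomorphic germ at $0 \in \mf t$. Antisymmetric germs are divisible by $\delta_s$, so
\[
\sum\nolimits_{v \in W(R_s)} v (F / \delta_s) = \delta_s^{-1} \sum\nolimits_{v \in W(R_s)} \det (v) \, v(F)
\]
is holomorphic at $0$. Its value at $0$ and the number $(F(\partial) \delta_s^\vee)(0)$ depend only on the homogeneous part of $F$ of degree $\deg \delta_s$. As functionals of that part, both transform by $\det$ under $W(R_s)$, and both are nonzero on $\delta_s$. The character $\det$ occurs only once in this degree, so the two functionals are proportional.

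Now split the sum $\mc S (f)(t') = \sum_w (fc)(wt')$, for $t'$ near $t$, over the cosets $W(R_s) w$ with $s = wt$. Apply the above with $F = f_s b_s z_s$. Each partial sum is holomorphic at $t$, and its value there is a nonzero constant times $((f_s b_s)(\partial) D_s)(0)$. Cosets with the same $s$ give the same value.
\end{proof}

The next lemma is Macdonald's formula for spherical functions, with $\St$ in place of the trivial character.

\begin{lem}\label{lem:Mac}
$\mc S (1)$ is a nonzero constant, and $\mc S (1) \, e f e = \mc S (f) e$ for all $f \in \mc A$.
\end{lem}
\begin{proof}
For $\alpha \in \Delta$ the element $1 + T_{s_\alpha}$ annihilates $e$ from both sides. By \eqref{eq:iota} this means $e \imath_\alpha = -e$ and $\imath_\alpha c_{-\alpha} e = - c_{-\alpha} e$. So for $g \in \C (T)$
\[
e g c_{-\alpha} e = - e g \imath_\alpha c_{-\alpha} e = - e \imath_\alpha s_\alpha (g) c_{-\alpha} e = e s_\alpha (g) c_{-\alpha} e .
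\]
As $c_{-\alpha} c$ is fixed by $s_\alpha$, it follows that $e g c^{-1} e$ does not change when we replace $g$ by $s_\alpha (g)$. Take $g = fc$ and average over $W$. Since $\C (T)^W$ is central, we obtain $e f e = |W|^{-1} \mc S (f) \, e c^{-1} e$. Comparison with $f = 1$ gives the formula and shows that $\mc S (1) \neq 0$.

Finally, each $c_\alpha$ has finite limits at $\theta_\alpha = 0$ and $\theta_\alpha = \infty$. So the Laurent polynomial $\mc S (1)$ stays bounded as $r \to \infty$ on every curve $t q^{r y}$ with $y \in \mf a$ regular. Hence it is constant. (It is the Poincar\'e polynomial of $W$ \cite{Mac}.)
\end{proof}

\begin{thm}\label{thm:weights}
For $t \in T$ there is a unique irreducible generic $\mc H$-module $\pi_t$ with central character $Wt$, and $\dim e \pi_t = 1$. The generalized weight space of $\pi_t$ at $s \in Wt$ is isomorphic to the span of $D_s$ and all its partial derivatives. In particular $s \in \Wt (\pi_t)$ if and only if $D_s \neq 0$.
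\end{thm}
\begin{proof}
The restriction of $\ind_{\mc A}^{\mc H} (t)$ to $\mc H_W$ is the regular representation, so $\ind_{\mc A}^{\mc H} (t)$ has a generic constituent. Let $\pi$ be any irreducible generic module with central character $Wt$, and pick $v \in e\pi \setminus \{0\}$. We have $\mc H e = \mc A e$ and $e \mc H = e \mc A$. Therefore $\pi = \mc A v$, and Lemma \ref{lem:Mac} gives $e \pi = e \mc A e v = \C v$.

Let $f \in \mc A$. If $fv \neq 0$, then $\mc H f v = \pi$, which is not annihilated by $e$. Hence $fv = 0$ if and only if $e g f e v = 0$ for all $g \in \mc A$. By Lemma \ref{lem:Mac} that means that $f$ lies in
\[
J = \{ f \in \mc A : \mc S (g f)(t) = 0 \text{ for all } g \in \mc A \}.
\]
Thus $\pi \cong \mc H e / J e$, which proves the uniqueness.

The jets of $g$ at the points of $Wt$, up to any given order, can be prescribed arbitrarily, and each $b_s$ is a unit. By Lemma \ref{lem:local}, $J$ therefore consists of the $f$ with $f_s (\partial) D_s = 0$ for all $s \in Wt$. The map $f \mapsto (f_s (\partial) D_s)_{s \in Wt}$ identifies $\mc A / J$ with the direct sum of the asserted spaces, and the summand indexed by $s$ is supported at $s$.
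\end{proof}

Let $V$ be an irreducible generic $\mc H^P$-module with a weight $s$. As $\mc H_W$-module, $\ind\, V$ is induced from $\mc H_{W_P}$. By Frobenius reciprocity and Theorem \ref{thm:weights} for $\mc H^P$, it contains $\St$ exactly once. Its central character is $Ws$. So $\pi_s$ is its only generic constituent, and occurs with multiplicity one.

\begin{thm}\label{thm:position}
In this situation:
\enuma{
\item $\pi_s$ is a quotient of $\ind\, V$ if and only if $D_s \neq 0$,
\item $\pi_s$ is a subrepresentation of $\ind\, V$ if and only if $D_{w_P s^{-1}} \neq 0$.
}
\end{thm}
\begin{proof}
(a) If $\pi_s$ is a quotient, then $V$ embeds in $\pi_s$ by Frobenius reciprocity. So $s \in \Wt (\pi_s)$ and $D_s \neq 0$.

For the converse we use the Whittaker module, as in \cite[\S 7]{OpSo}:
\[
\mc W = \{ F \in \Hom_\C (\mc H,\C) : F(a h) = \St (a) F(h) \text{ for all } a \in \mc H_W, h \in \mc H \},
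\]
on which $\mc H$ acts by right translation. An $\mc A$-eigenvector $F$ of weight $s$ satisfies $F(af) = \St (a) f(s) F(1)$ for $a \in \mc H_W$, $f \in \mc A$. So such eigenvectors form at most one line. A nonzero $\ell \in \Hom_{\mc H_W} (M,\St)$ gives a nonzero homomorphism $M \to \mc W$, namely $m \mapsto [h \mapsto \ell (hm)]$. In this way we obtain a nonzero map $\phi : \ind\, V \to \mc W$ and an embedding $\pi_s \subset \mc W$.

Let $v \in V$ be an eigenvector of weight $s$. It generates $\ind\, V$, so $\phi (v) \neq 0$. If $D_s \neq 0$, then $\pi_s$ contains an eigenvector of weight $s$ by Theorem \ref{thm:weights}, and hence it contains $\phi (v)$. Therefore the image of $\phi$ is $\pi_s$.

(b) By \eqref{eq:dual}, $\pi_s$ is a subrepresentation of $\ind\, V$ if and only if the generic constituent of $\ind (V^\he)$ is a quotient. Apply part (a) to the weight $\overline{w_P s}^{\,-1}$ of $V^\he$. The sets $Z_s$ and $R_s$ do not change under complex conjugation of $s$.
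\end{proof}

For arbitrary parameters, the following replaces the standard module conjecture.

\begin{cor}\label{cor:irr}
Let $\ind\, V$ be a generic standard module and let $s \in \Wt (V)$. The Langlands quotient is generic if and only if $D_s \neq 0$. The module $\ind\, V$ is irreducible if and only if $D_s$ and $D_{w_P s^{-1}}$ are both nonzero.
\end{cor}
\begin{proof}
A constituent of multiplicity one that is both a quotient and a submodule is a direct summand. A module with a unique irreducible quotient is indecomposable. Now use Theorem \ref{thm:position}.
\end{proof}

\section{Reduction to root systems}

Let $\Sigma \subset \mf a^*$ be a reduced root system, not necessarily of full rank. Let $k : \Sigma \to \R \setminus \{0\}$ be $W(\Sigma)$-invariant.

\begin{defn}
Let $\sigma \in \mf a$. A positive system $\Phi \subset \Sigma$ is \emph{good} for $\sigma$ if
\[
D(\sigma,\Phi) := \Big( \prod\nolimits_{\alpha \in \Phi,\ \alpha (\sigma) = k_\alpha} \partial_\alpha \Big) \prod\nolimits_{\beta \in \Phi,\ \beta (\sigma) = 0} \beta^\vee \quad \text{is nonzero.}
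\]
We call $\sigma$ \emph{tempered} for $\Sigma$ if $(\sigma,\mu) \leq 0$ whenever $\mu \in \mf a$ is dominant with respect to a positive system that is good for $\sigma$.
\end{defn}

The polynomial $D(\sigma,\Phi)$ is the product of the analogous polynomials for the irreducible components of $\Sigma$. Both notions are unaffected by \emph{rescaling}. By that we mean replacing $(\alpha,k_\alpha)$ by $(r_\alpha \alpha, r_\alpha k_\alpha)$, with $r_\alpha > 0$ invariant under $W(\Sigma)$ and such that the $r_\alpha \alpha$ again form a root system. The rescaling that replaces an irreducible $\Sigma$ by its dual changes $\kappa$ into $p / \kappa$, so it preserves admissibility.

For unitary $u \in T$ and $\alpha \in R_u$ we define
\[
k^u_\alpha = \begin{cases} \log_q q_\alpha & \text{if } \theta_\alpha (u) = 1, \\ \log_q q_{\alpha *} & \text{if } \theta_\alpha (u) = -1. \end{cases}
\]
This function is nowhere zero and $W(R_u)$-invariant. At $s = u q^\sigma$, the function $c_\alpha$ has a pole if and only if $\alpha \in R_u$ and $\alpha (\sigma) = 0$. It has a zero if and only if $\alpha \in R_u$ and $\alpha (\sigma) = k^u_\alpha$. Thus, with respect to $(R_u,k^u)$,
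\begin{equation}\label{eq:DD}
D_{u q^\sigma} = D (\sigma, R_u \cap R^+).
\end{equation}

\begin{lem}\label{lem:temp}
Let $\tau$ be the irreducible generic $\mc H^P$-module with central character $W_P (u q^\sigma)$, and put $\Sigma_1 = R_u \cap R_P$.
\enuma{
\item For $w \in W_P$, the point $w (u q^\sigma)$ is a weight of $\tau$ if and only if $\Sigma_1 \cap w^{-1} R_P^+$ is good for $\sigma$.
\item $\tau$ is tempered if and only if $\sigma$ is tempered for $\Sigma_1$.
}
\end{lem}
\begin{proof}
(a) This is Theorem \ref{thm:weights} for $\mc H^P$, combined with \eqref{eq:DD} and the equality $w(c_\alpha) = c_{w\alpha}$.

(b) The vector $w \sigma$ lies in $\sum_{\alpha \in P} \R_{\leq 0} \alpha^\vee$ if and only if $(\sigma,\mu) \leq 0$ for all $\mu$ that are dominant for $w^{-1} R_P^+$. The dominant cone of a positive system $\Phi$ of $\Sigma_1$ is the union of the dominant cones of the positive systems of $R_P$ that contain $\Phi$. So (b) follows from (a).
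\end{proof}

\begin{lem}\label{lem:adm}
Condition \textup{(iii)} of Theorem \ref{thm:B} holds if and only if, for every unitary $u \in T$, all irreducible components of $(R_u,k^u)$ are admissible.
\end{lem}
\begin{proof}
Recall that $\alpha^\vee \in 2Y$ can only happen for the short roots of a component of type $B_n$, where $B_1 = A_1$.

Assume (iii) and let $\Sigma \subset R_i$ be a component of $R_u$. The roots $\alpha \in \Sigma$ with $\alpha^\vee \in 2Y$ have the same length. So they are conjugate under $W(\Sigma)$, which fixes $u$, and $\theta_\alpha (u)$ is the same for all of them. Hence $k^u$ agrees on $\Sigma$ with $k^+$ or with $k^-$. If $\Sigma$ is not simply laced, then it has the same $p$ and $\kappa$ as $R_i$, and it equals $R_i$ when $R_i$ has rank two. Thus $(\Sigma,k^u)$ is admissible.

For the converse, let $u_+ = 1$. Choose a unitary $u_-$ such that $\theta_\alpha (u_-) = -1$ for the $\alpha \in \Delta$ with $\alpha^\vee \in 2Y$, and $\theta_\alpha (u_-) = 1$ for the other $\alpha \in \Delta$. The same rule then holds for all roots, because in $B_n$ the short simple root has odd coefficient precisely in the short roots. So $R_{u_\pm} = \{\alpha \in R : k^\pm_\alpha \neq 0\}$ and $k^{u_\pm} = k^\pm$ on it. If $(R_i,k^\pm)$ is not admissible, then either $k^\pm$ takes a negative value on $R_{u_\pm}$, or $R_i$ is itself a component of $R_{u_\pm}$. In both cases $R_{u_\pm}$ has a component that is not admissible.
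\end{proof}

\section{Generalized injectivity}

We start with a geometric description of good positive systems for $k = 1$. Let $\mf g$ be a complex reductive Lie algebra with Cartan subalgebra $\mf t$ and root system $\Sigma$. For $\sigma \in \mf a$, let $\mf g_j$ be the $j$-eigenspace of $\mathrm{ad} (\sigma)$. Let $G_0$ be the connected subgroup with Lie algebra $\mf g_0$ in a connected reductive group with Lie algebra $\mf g$. We write $\mf n_\Phi$ for the sum of the root spaces of a positive system $\Phi$.

\begin{lem}\label{lem:geom}
For $k = 1$ the following are equivalent:
\enuma{
\item $\Phi$ is good for $\sigma$,
\item $\Ad (G_0) (\mf n_\Phi \cap \mf g_{-1}) = \mf g_{-1}$,
\item $[\mf g_0, x] + (\mf n_\Phi \cap \mf g_{-1}) = \mf g_{-1}$ for some $x \in \mf n_\Phi \cap \mf g_{-1}$.
}
\end{lem}
\begin{proof}
Let $B_0$ be the Borel subgroup of $G_0$ determined by $\Phi$. By Borel's theorem, $H^* (G_0/B_0;\C) = S(\mf t^*)/I$, where $I$ is generated by the invariants of positive degree for the Weyl group of $G_0$. By \cite{Ste}, $I$ consists of the $f$ such that $f(\partial)$ annihilates the product of the positive coroots of $G_0$. The vector bundle
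\[
E = G_0 \times^{B_0} \big( \mf g_{-1} / (\mf n_\Phi \cap \mf g_{-1}) \big)
\]
has as weights the $-\alpha$ with $\alpha \in \Phi$ and $\alpha (\sigma) = 1$. So (a) says that the top Chern class of $E$ is nonzero.

Every $x \in \mf g_{-1}$ defines a section of $E$, with zero set $\{ g B_0 : \Ad (g^{-1}) x \in \mf n_\Phi \}$, and these sections generate $E$. If (b) fails, one of them has no zeros and the top Chern class vanishes. If (b) holds, then by Bertini's theorem the zero scheme of a general one is smooth, nonempty and of codimension $\mathrm{rk}\, E$. Its class is the top Chern class, and it is nonzero because $G_0/B_0$ is projective. Hence (a) and (b) are equivalent.

The map $G_0 \times^{B_0} (\mf n_\Phi \cap \mf g_{-1}) \to \mf g_{-1}$ is proper and equivariant. So it is surjective if and only if it is dominant, if and only if its differential is surjective at some point $(1,x)$. This is the equivalence of (b) and (c).
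\end{proof}

\begin{prop}\label{prop:good}
Suppose that all components of $(\Sigma,k)$ are admissible. Fix a positive system $\Sigma^+$, and let $\Sigma_1$ be the parabolic subsystem generated by a set of simple roots. Let $\sigma$ be tempered for $\Sigma_1$, and suppose that $\Sigma_1^+ = \Sigma_1 \cap \Sigma^+$ is good for $\sigma$. Let $\nu \in \mf a$ vanish on $\Sigma_1$ and satisfy $\alpha (\nu) \leq 0$ for all $\alpha \in \Sigma^+$. Then $\Sigma^+$ is good for $\sigma + \nu$.
\end{prop}
\begin{proof}
If $\mu$ vanishes on $\Sigma_1$, then both $\mu$ and $-\mu$ are dominant for $\Sigma_1^+$. So $\sigma$ lies in the span of $\Sigma_1^\vee$.

Let $\Sigma'$ be a component of $\Sigma$ and let $\sigma'$ be the projection of $\sigma$ to the span of $(\Sigma_1 \cap \Sigma')^\vee$. The roots in $\Sigma'$ take the same values on $\sigma$ and $\sigma'$. A good positive system of $\Sigma_1 \cap \Sigma'$ extends to one of $\Sigma_1$ by adding $\Sigma_1^+ \setminus \Sigma'$. Testing with $\mu$ in the span of $(\Sigma_1 \cap \Sigma')^\vee$, we see that $\sigma'$ is tempered for $\Sigma_1 \cap \Sigma'$. So we may assume that $\Sigma$ is irreducible. Notice that $k > 0$.

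\emph{Case 1: $\Sigma$ is simply laced or $\kappa \in \{1,p\}$.}
The $\alpha / k_\alpha$ form a root system, so after rescaling $k = 1$. Let $\mf g = \mf v^- \oplus \mf l \oplus \mf v$, where $\mf l$ is the Levi subalgebra with roots $\Sigma_1$, and $\mf v, \mf v^-$ have roots $\pm (\Sigma^+ \setminus \Sigma_1)$. We grade $\mf g$ by $\sigma + \nu$. On $\mf l$ this is the grading by $\sigma$.

The group $L_0$ with Lie algebra $\mf l_0$ has finitely many orbits on $\mf l_{-1}$ \cite{Vin}. Take $x$ in the dense orbit, so that $[\mf l_0,x] = \mf l_{-1}$. By the graded Jacobson--Morozov theorem there is an $\mf{sl}_2$-triple $(x,h,y)$ with $h \in \mf l_0$ and $y \in \mf l_1$ (all zero if $x = 0$). After conjugation by $L_0$ we have $h \in \mf t$, and then $h \in \mf a$.

We claim that $\mu := \sigma + h/2$ is zero. It commutes with $x$ and $y$. So $h = [x,y]$ lies in the derived algebra of the centralizer of $\mu$, which gives $(h,\mu) = 0$. Choose a positive system $\Phi$ of $\Sigma_1$ that contains all roots with $\alpha (\mu) > 0$, and all roots with $\alpha (\mu) = 0$ and $\alpha (h) > 0$. Then $x \in \mf n_\Phi$, so $\Phi$ is good for $\sigma$ by Lemma \ref{lem:geom}.c. Since $\mu$ is $\Phi$-dominant and $\sigma$ is tempered,
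\[
0 \geq (\sigma,\mu) = (\mu,\mu) - (h,\mu)/2 = (\mu,\mu).
\]
This proves the claim, that is, $h = -2\sigma$.

As $\Sigma_1^+$ is good, Lemma \ref{lem:geom}.b allows us to conjugate the triple by $L_0$ so that $x \in \mf n_{\Sigma_1^+}$. That does not change $h$. The eigenvalues $j$ of $\mathrm{ad} (\nu)$ on $\mf v^-$ are nonnegative, and each eigenspace is a module for the triple. In the $j$-eigenspace, the part of degree $0$ is the $h$-weight space for $2j$, and the part of degree $-1$ is the $h$-weight space for $2j+2$. Since $2j \geq 0$, $\mathrm{ad}(x)$ maps the former onto the latter. Thus $[\mf g_0,x]$ contains $\mf v^-_{-1}$ as well as $\mf l_{-1}$. The remaining summand $\mf v_{-1}$ of $\mf g_{-1}$ lies in $\mf n_{\Sigma^+}$. By Lemma \ref{lem:geom}.c, $\Sigma^+$ is good for $\sigma + \nu$.

\emph{Case 2: $\Sigma$ has type $B_2$ or $G_2$, and $p/2 \leq \kappa \leq 2$.}
If $\Sigma_1 = \Sigma$ there is nothing to prove. If $\sigma = 0$, then no $\gamma \in \Sigma^+$ has $\gamma (\nu) = k_\gamma$, so $\Sigma^+$ is good. Otherwise $\Sigma_1 = \{\pm \alpha\}$ with $\alpha$ simple, and $\sigma$ is a nonzero multiple of $\alpha^\vee$. By temperedness $\{\alpha\}$ and $\{-\alpha\}$ cannot both be good. So $\{-\alpha\}$ is not good, which means $\sigma = -k_\alpha \alpha^\vee / 2$. For $\gamma \in \Sigma^+$ we get
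\[
\gamma (\sigma + \nu) \leq \gamma (\sigma) = - k_\alpha \langle \gamma, \alpha^\vee \rangle / 2 .
\]
If $\gamma$ has the length of $\alpha$, the right hand side is at most $k_\alpha / 2 < k_\gamma$. Among the positive roots of the other length, it is maximal only at the other simple root $\beta$. The value there is $p k_{\rm short}/2$ if $\alpha$ is short, and $k_{\rm long}/2$ if $\alpha$ is long. By assumption it is at most $k_\beta$.

So $\beta$ is the only positive root that can satisfy $\gamma (\sigma + \nu) = k_\gamma$. If it does not, $\Sigma^+$ is good. If it does, $\nu$ vanishes on $\Sigma$. Then the only positive root that vanishes on $\sigma + \nu$ is the root $\gamma$ orthogonal to $\alpha$, and $D(\sigma + \nu,\Sigma^+) = \langle \beta, \gamma^\vee \rangle \neq 0$.
\end{proof}

All our counterexamples come from the next lemma.

\begin{lem}\label{lem:bad}
Let $(\Sigma,k)$ be irreducible and not admissible, with $k$ nowhere zero. There exist a set $\Pi$ of simple roots, a root $\beta \in \Pi$ and an element $\zeta$ in the span of $\Pi^\vee$ with the following properties. Here $\Pi_1 = \Pi \setminus \{\beta\}$, and $\Sigma_\Pi$ is the parabolic subsystem with basis $\Pi$.
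\begin{enumerate}[\textup{(}1\textup{)}]
\item $k_\alpha > 0$ for all $\alpha \in \Pi_1$.
\item No root in $\Sigma_\Pi$ vanishes on $\zeta$, and $\{ \gamma \in \Sigma_\Pi : \gamma (\zeta) = k_\gamma \} = \{\beta\} \cup -\Pi_1$.
\item The coefficient of $\beta^\vee$ in $\zeta$ is negative.
\end{enumerate}
\end{lem}
\begin{proof}
If $k_\beta < 0$ for a simple root $\beta$, take $\Pi = \{\beta\}$ and $\zeta = k_\beta \beta^\vee / 2$. From now on $k > 0$.

Suppose that $\Sigma$ has type $B_n$, $C_n$ or $F_4$. Take a standard parabolic subsystem that is not simply laced, of rank two if $\Sigma$ has rank two, and irreducible of rank three otherwise. Rescale it to type $B$, with parameter $1$ on the roots $\pm \ep_i \pm \ep_j$ and parameter $m$ on the roots $\pm \ep_i$. Non-admissibility means $m \notin [1/2,1]$ in rank two, and $m \notin \{1/2,1\}$ in rank three. We choose as follows.
\[
\begin{array}{c|c|c|c|c}
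m & \Sigma_\Pi & \zeta & \beta & \text{coefficient of } \beta^\vee \\ \hline
0 < m < 1/2 & B_2 & (m-1,m) & \ep_2 & m - 1/2 \\
1/2 < m < 1 & B_3 & (m-2,m-1,m) & \ep_3 & 3(m-1)/2 \\
m > 1 & B_2 & (1-m,-m) & \ep_1 - \ep_2 & 1 - m
\end{array}
\]
In the first and third row the non-simple positive roots take the values $\pm (m-1)$ (short) and $\pm (2m-1)$ (long) on $\zeta$. In the second row they take the values $m-2, m-1$ (short) and $-2, 2m-3, 2m-2, 2m-1$ (long). In the given ranges no short value is $0$ or $\pm m$, and no long value is $0$ or $\pm 1$. That proves (2).

Suppose that $\Sigma = G_2$, with simple roots $a$ (short) and $b$ (long), and normalize $k_a = 1$, $k_b = \kappa$. Define $\zeta_0$ by $a(\zeta_0) = -1$ and $b(\zeta_0) = \kappa$. The other positive roots take the values $\kappa - 1, \kappa - 2$ (short) and $\kappa - 3, 2\kappa - 3$ (long) on $\zeta_0$. As $\kappa \notin \{1, 3/2, 2, 3\}$, none of these equals $0$ or plus or minus the parameter of the root. Moreover $\zeta_0 = (\kappa - 2) a^\vee + (2 \kappa - 3) b^\vee$. So we can take $(\zeta,\beta) = (\zeta_0,b)$ if $\kappa < 3/2$, and $(\zeta,\beta) = (-\zeta_0,a)$ if $\kappa > 2$.
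\end{proof}

In the situation of the lemma we write
\begin{equation}\label{eq:zeta}
\zeta = \sigma + \nu', \qquad \sigma \in \mathrm{span}\, \Pi_1^\vee, \quad \alpha (\nu') = 0 \text{ for } \alpha \in \Pi_1 .
\end{equation}
Then $\alpha (\sigma) = -k_\alpha$ for $\alpha \in \Pi_1$, and (3) says that $\beta (\nu') < 0$. The first row of the table with $m = 1/6$ is the counterexample \cite[Example 7.7]{OpSo}.

\begin{thm}\label{thm:main}
The conditions \textup{(i), (ii)} and \textup{(iii)} in Theorem \ref{thm:B} are equivalent. If they hold, the generic constituent of $\ind (\tau \otimes q^\nu)$ is a subrepresentation for every irreducible generic tempered $\mc H^P$-module $\tau$ and every dominant $\nu \in \mf a$ that vanishes on $P$.
\end{thm}
\begin{proof}
Assume (iii) and let $\tau, \nu$ be as in the last statement. Pick a weight $u q^\sigma$ of the generic tempered module $\tau^\he$. By Lemmas \ref{lem:temp} and \ref{lem:adm}, we can apply Proposition \ref{prop:good} to $\Sigma = R_u$, $\Sigma_1 = R_u \cap R_P$, $\sigma$ and $-\nu$. With \eqref{eq:DD} it gives $D_{u q^{\sigma - \nu}} \neq 0$. By Theorem \ref{thm:position}.a the generic constituent of $\ind (\tau^\he \otimes q^{-\nu})$ is a quotient. Taking Hermitian duals proves the last statement, and in particular (i).

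The implication from (i) to (ii) follows from Theorem \ref{thm:position}.b and Corollary \ref{cor:irr}.

Now suppose that (iii) fails. We construct a standard module that violates (ii). By Lemma \ref{lem:adm} some $(R_u,k^u)$ has a component that is not admissible. Apply Lemma \ref{lem:bad} to it, and let $\sigma, \nu'$ be as in \eqref{eq:zeta}. No root in $R_u \setminus \Sigma_\Pi$ vanishes identically on $\Pi^\perp \subset \mf a$. So there is $\nu \in \nu' + \Pi^\perp$ such that
\[
\gamma (\nu) \neq 0 \quad \text{and} \quad \gamma (\sigma + \nu) \notin \{0,k^u_\gamma\} \qquad \text{for all } \gamma \in R_u \setminus \Sigma_\Pi .
\]
There is a positive system of $R$ that contains $\Pi_1$ and for which $-\nu$ is dominant. After applying an element of $W$ to all our data, we may assume that it is $R^+$. Put $P = \{\alpha \in \Delta : \alpha (\nu) = 0\}$. Then $\Sigma_1 = R_u \cap R_P$ has basis $\Pi_1$, and $\beta \in R^+ \setminus R_P$ because $\beta (\nu) < 0$.

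By (2), a positive system of $\Sigma_1$ is good for $\sigma$ if and only if it is disjoint from $-\Pi_1$. So $\Sigma_1^+$ is the only good one. By (1), $\sigma$ is antidominant in the span of $\Pi_1^\vee$, so it is a nonpositive combination of $\Pi_1^\vee$. Thus $\sigma$ is tempered for $\Sigma_1$. Lemma \ref{lem:temp} provides an irreducible generic tempered $\mc H^P$-module $\tau$ with weight $u q^\sigma$. Then
\[
M = \ind (\tau^\he \otimes q^{-\nu})
\]
is a generic standard module. Put $s = u q^{\sigma + \nu}$. By \eqref{eq:dual}, $s' = \overline{w_P s}^{\,-1}$ is a weight of $\tau^\he \otimes q^{-\nu}$.

By construction no $c_\gamma$ has a pole at $s$, and $c_\gamma (s) = 0$ exactly for $\gamma \in \{\beta\} \cup -\Pi_1$. Hence $D_s = \partial_\beta (1) = 0$. As $w_P {s'}^{-1} = \bar s$, Theorem \ref{thm:position}.b says that the generic constituent of $M$ is not a subrepresentation. In particular $M$ is reducible.

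On the other hand, $c_\alpha$ has a zero or a pole at $s'$ if and only if $c_{-w_P \alpha}$ has one at $s$. The set $-w_P R^+ = R_P^+ \cup -(R^+ \setminus R_P)$ is disjoint from $\{\beta\} \cup -\Pi_1$. So $D_{s'} = 1$, and the Langlands quotient of $M$ is generic by Corollary \ref{cor:irr}.
\end{proof}

\section{Counterexamples for reductive $p$-adic groups}

The arguments in this section use Lemma \ref{lem:bad}, but no equivalence with modules over a Hecke algebra.

Let $G = \mc G (F)$ be a connected reductive group over a non-archimedean local field, with minimal parabolic subgroup $MU$. Let $\xi$ be a nondegenerate character of $U$. A smooth representation $\pi$ is generic if $\Hom_U (\pi,\xi) \neq 0$, and simply generic if this space has dimension one. The functor $\Hom_U (-,\xi)$ is exact. For a standard Levi subgroup $L$, let $I_L^G$ be normalized induction from the corresponding standard parabolic subgroup. We use the heredity of Whittaker functionals, see \cite{Rod} and, for general $G$, \cite[Theorem 2.2]{BuHe}: for admissible $\tau$
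\begin{equation}\label{eq:her}
\dim \Hom_U (I_L^G \tau, \xi) = \dim \Hom_{U \cap L} (\tau,\xi_L),
\end{equation}
where $\xi_L$ is a suitable nondegenerate character of $U \cap L$.

By \eqref{eq:her}, a representation induced from an unramified character of $L$ is simply generic if $L = M$, and not generic otherwise. The Steinberg representation $\St_L$ is the quotient of $I_M^L (\delta_{M (U \cap L)}^{-1/2})$ by a sum of representations of the second kind. So it is simply generic, for every nondegenerate character.

We identify $\mf a = X^* (M) \otimes \R$ with the group of positive unramified characters of $M$, written additively. Let $\rho_L \in \mf a$ correspond to $\delta_{M (U \cap L)}^{1/2}$. Let $\Sigma_G \subset \mf a^*$ consist of the coroots of the nondivisible relative roots of $G$. For such a root $a$ we put $k_{a^\vee} = d_a + 2 d_{2a}$, where $d_a$ denotes the dimension of the root space. Then $\alpha (\rho_L) = k_\alpha$ for every simple $\alpha \in \Sigma_G$ that belongs to $L$.

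\begin{prop}\label{prop:padic}
Suppose that $(\Sigma_G,k)$ has a component that is not admissible. Then $G$ has a simply generic standard representation with a unique irreducible subrepresentation, and that subrepresentation is not generic.
\end{prop}
\begin{proof}
Take $\Pi, \beta, \zeta$ from Lemma \ref{lem:bad}. Let $L$ and $L'$ be the standard Levi subgroups for $\Pi_1$ and $\{\beta\}$. Put $\chi = -\zeta + \eta$, where $\eta \in \mf a$ vanishes on $\Pi$ and takes large positive values on the other simple elements of $\Sigma_G$. By (2), $\chi$ is regular.

In \eqref{eq:zeta} we have $\sigma = -\rho_L$. So $\chi = \rho_L + \nu$ with $\nu = \eta - \nu'$, and $\nu$ is a character of $L$ in positive position by (3). Since $\St_L \subset I_M^L (\rho_L)$,
\[
S = I_L^G (\St_L \otimes \nu)
\]
is a standard representation contained in $I_M^G (\chi)$. It is simply generic by \eqref{eq:her}.

Further $\beta (\chi) = -k_\beta$, so $\omega = \chi + \rho_{L'}$ is an unramified character of $L'$. It is a subrepresentation of $I_M^{L'} (\chi)$. Hence $I_M^G (\chi)$ also contains $N = I_{L'}^G (\omega)$, which is not generic.

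As $\chi$ is regular, it occurs only once in the normalized Jacquet module of $I_M^G (\chi)$. By Frobenius reciprocity it occurs in the Jacquet module of every nonzero subrepresentation. So $I_M^G (\chi)$ has a unique irreducible subrepresentation. That is contained in both $S$ and $N$, and the latter shows that it is not generic.
\end{proof}

\begin{thm}\label{thm:padic}
Let $\mc G$ be absolutely almost simple of $F$-rank $n \geq 2$, neither quasi-split nor an inner form of type $A$. If $n = 2$, exclude the two cases with $m = 3/4$ in the table below. Then, for every $\xi$, $G$ has a simply generic standard representation whose generic constituent is simply generic and is not a subrepresentation.
\end{thm}
\begin{proof}
We use Tits' classification \cite{Tit1,Tit2}. The classical groups in question have a relative root system of type $B_n$, $C_n$ or $BC_n$. Let $d, d', d''$ be the multiplicities of $\ep_i \pm \ep_j$, $\ep_i$ and $2 \ep_i$. Then $(\Sigma_G,k)$ rescales to type $B_n$ as in the proof of Lemma \ref{lem:bad}, with $m = (d' + 2 d'')/(2d)$. In the table $r$ is the dimension of the anisotropic kernel of the form that defines $\mc G$ up to isogeny.
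\[
\begin{array}{l|c|c|c}
\text{form} & r & (d,d',d'') & m \\ \hline
\text{quadratic} & 3, 4 & (1,r,0) & 3/2,\ 2 \\
\text{hermitian, over a quadratic extension} & 2 & (2,4,1) & 3/2 \\
\text{quaternionic, type } C & 0, 1 & (4,4r,3) & 3/4,\ 5/4 \\
\text{quaternionic, type } D & 0, 1, 2, 3 & (4,4r,1) & 1/4,\ 3/4,\ 5/4,\ 7/4
\end{array}
\]
None of these $m$ is $1/2$ or $1$, and only $3/4$ lies in $[1/2,1]$.

The remaining groups are the non-split inner forms of $E_6$ and $E_7$. Their relative root systems are $G_2$ and $F_4$. The long roots have multiplicity $1$, and the short roots have multiplicity $9$ and $4$, respectively. So $\kappa = 9$ and $\kappa = 4$ for $\Sigma_G$.

In all cases $(\Sigma_G,k)$ is not admissible, and Proposition \ref{prop:padic} applies. By the exactness of $\Hom_U (-,\xi)$, the standard representation found there has exactly one generic constituent, which is simply generic.
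\end{proof}

For example, let $G$ be the special orthogonal group of a seven-dimensional quadratic space of Witt index two. It has a Levi subgroup $GL_1 \times SO_5$, where $SO_5$ is non-split. Then $|\cdot|^{1/2} \otimes \St_{SO_5}$ induces to a simply generic standard representation without generic subrepresentations.

\section{Affine Hecke algebras extended with finite groups}\label{sec:ext}

Let a finite group $\Gamma$ act on $\mc H$, with subgroups $\Gamma_P$ for $P \subset \Delta$, as in \cite[\S 8 and Condition 8.1]{OpSo}. The character $\St$ extends to $\mc H_W \rtimes \Gamma$ by $\gamma \mapsto \det_X (\gamma)$, and genericity refers to this extension. Standard modules are induced from $\mc H^P \rtimes \Gamma_P$, with the same conditions on $\tau$ and $\nu$ as before. They need not have a unique irreducible quotient, so we do not consider (SM).

\begin{thm}
Theorem \ref{thm:A} holds for $\mc H \rtimes \Gamma$ and $\mc H^P \rtimes \Gamma_P$, with the same polynomials $D_s$. Moreover \textup{(GI)} holds for all generic standard $\mc H \rtimes \Gamma$-modules if and only if condition \textup{(iii)} of Theorem \ref{thm:B} holds.
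\end{thm}
\begin{proof}
Let $e$ now be the idempotent of $\St$ in $\mc H_W \rtimes \Gamma$, and define $\mc S (f)$ as a sum over $W \rtimes \Gamma$. The cross relations in $\mc H$ force $\gamma (c_\alpha) = c_{\gamma \alpha}$, so $\Gamma$ fixes $c$. Also $e \gamma (g) e = e g e$ for $\gamma \in \Gamma$ and $g \in \C (T)$. Hence Lemma \ref{lem:Mac} remains valid. In Lemma \ref{lem:local} we only used that $W(R_s)$ is a subgroup of the stabilizer of $s$, so that lemma holds as well. The statements \eqref{eq:dual} extend by \cite[\S 8]{OpSo}. The proofs of Theorems \ref{thm:weights} and \ref{thm:position} now go through with $W \rtimes \Gamma$, $\mc A^{W \rtimes \Gamma}$ and $\mc H_W \rtimes \Gamma$ in place of $W$, $\mc A^W$ and $\mc H_W$.

Fix $s \in T$. Let $\tau_0$ and $\tau$ be the irreducible generic modules of $\mc H^P$ and $\mc H^P \rtimes \Gamma_P$ whose central characters contain $s$. Theorem \ref{thm:weights} and its extension show that $\Wt (\tau) \cap W_P s = \Wt (\tau_0)$, and hence $\Wt (\tau) = \Gamma_P \Wt (\tau_0)$. The group $\Gamma_P$ permutes $P$, and acts on $T$ by automorphisms composed with translations of finite order. So $\tau$ is tempered if and only if $\tau_0$ is.

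We apply Theorem \ref{thm:A}.b for both algebras, to a common weight of $\tau_0 \otimes q^\nu$ and $\tau \otimes q^\nu$. It shows that (GI) holds for the module induced from the former if and only if it holds for the module induced from the latter. Now Theorem \ref{thm:main} finishes the proof.
\end{proof}

\begin{thebibliography}{HecOp}

\bibitem[BuHe]{BuHe} C.J. Bushnell, G. Henniart,
``Generalized Whittaker models and the Bernstein center'',
Amer. J. Math. {\bf 125} (2003), 513--547

\bibitem[CaSh]{CaSh} W. Casselman, F. Shahidi,
``On irreducibility of standard modules for generic representations'',
Ann. Sci. \'Ec. Norm. Sup. (4) {\bf 31} (1998), 561--589

\bibitem[CiKa]{CiKa} D. Ciubotaru, S. Kato,
``Tempered modules in exotic Deligne--Langlands correspondence'',
Adv. Math. {\bf 226} (2011), 1538--1590

\bibitem[Dij]{Dij} S. Dijols,
``The generalized injectivity conjecture'',
Bull. Soc. Math. France {\bf 150} (2022), 251--345

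\bibitem[HecOp]{HecOp} G.J. Heckman, E.M. Opdam,
``Yang's system of particles and Hecke algebras'',
Ann. of Math. {\bf 145} (1997), 139--173

\bibitem[HeMu]{HeMu} V. Heiermann, G. Mui\'c,
``On the standard modules conjecture'',
Math. Z. {\bf 255} (2007), 847--853

\bibitem[HeOp]{HeOp} V. Heiermann, E. Opdam,
``On the tempered L-function conjecture'',
Amer. J. Math. {\bf 135} (2013), 777--799

\bibitem[Lus]{Lus} G. Lusztig,
``Affine Hecke algebras and their graded version'',
J. Amer. Math. Soc. {\bf 2} (1989), 599--635

\bibitem[Mac]{Mac} I.G. Macdonald,
``The Poincar\'e series of a Coxeter group'',
Math. Ann. {\bf 199} (1972), 161--174

\bibitem[OpSo]{OpSo} E. Opdam, M. Solleveld,
``Hermitian duals and generic representations for affine Hecke algebras'',
arXiv:2309.04829

\bibitem[Ree]{Ree} M. Reeder,
``$p$-adic Whittaker functions and vector bundles on flag manifolds'',
Compositio Math. {\bf 85} (1993), 9--36

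\bibitem[Rod]{Rod} F. Rodier,
``Whittaker models for admissible representations of reductive $p$-adic split groups'',
Proc. Sympos. Pure Math. {\bf 26} (1973), 425--430

\bibitem[Sol]{Sol} M. Solleveld,
``On submodules of standard modules'',
arXiv:2309.10401

\bibitem[Ste]{Ste} R. Steinberg,
``Differential equations invariant under finite reflection groups'',
Trans. Amer. Math. Soc. {\bf 112} (1964), 392--400

\bibitem[Tit1]{Tit1} J. Tits,
``Classification of algebraic semisimple groups'',
Proc. Sympos. Pure Math. {\bf 9} (1966), 33--62

\bibitem[Tit2]{Tit2} J. Tits,
``Reductive groups over local fields'',
Proc. Sympos. Pure Math. {\bf 33.1} (1979), 29--69

\bibitem[Vin]{Vin} E.B. Vinberg,
``The Weyl group of a graded Lie algebra'',
Math. USSR-Izv. {\bf 10} (1976), 463--495

\end{thebibliography}
\end{document}
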